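\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,a4wide,parskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Optimal degree bounds for fields of definition\\ of singular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every field of definition of a singular K3 surface of discriminant $d$ has degree at least $h(d)/(2^6\,3^9)$, and that a positive proportion of surfaces attain this bound. For almost all surfaces with primitive transcendental lattice, the minimal degree is exactly $h(d)/2^{19}$. The proofs combine complex multiplication, finite group theory and an estimate for sums of Legendre symbols.
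\end{abstract}

\section{Introduction}

A complex K3 surface $X$ is called singular if it has Picard number $20$. By Shioda and Inose \cite{SI}, such a surface is determined by its oriented transcendental lattice $T$, and it has a model over a number field. We study the least degree $\delta(X)$ of such a field.

Let $d$ be the discriminant of $T$ and $h(d)$ its class number. Sch\"utt \cite{S07} found a model over the ring class field $H(d)$, so $\delta(X)\le 2h(d)$. Extending a theorem of Shimada \cite{Shimada}, he also proved that the Galois conjugates of $X$ realise the whole genus of $T$. Thus the number of classes in this genus divides $\delta(X)$. That bound only detects the field of moduli (cf.~\cite{Laface}), and it does not change when $T$ is scaled.

A second obstruction was obtained by Sch\"utt \cite[Thm.~2]{S10} and by Elkies: a field over which $\sqrt d$, $X$ and all divisor classes are defined contains $H(d)$. It follows that $\delta(X)\geq h(d)/C$ for an absolute constant $C$. Valloni \cite{Valloni} proved bounds of the same shape for K3 surfaces with complex multiplication by a maximal order. In these arguments, $C$ is a bound for the order of a finite group of integral matrices. In the relevant rank $19$, such orders exceed $10^{22}$.

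This paper determines the optimal constant. It is
\[
C=2^6\cdot 3^9=1\,259\,712
\]
(Thm.~\ref{Thm:main}). We also find the optimal constant for divisibility in place of inequality. For primitive $T$, the constant drops to $2^{19}$, and the resulting bound is almost always the exact answer: by Thm.~\ref{Thm:generic},
\[
\delta(X)=h(d)/2^{19}
\]
outside a set of surfaces of density zero. For almost all imprimitive $T$, we confine $\delta(X)$ to an interval whose ends differ by a factor less than $5$. Neither end can be moved.

Sect.~\ref{s:K3} and \ref{s:model} translate the problem into one about finite groups of isometries. The main results are stated in Sect.~\ref{s:main}. They rest on a bound for abelian quotients of such groups (Sect.~\ref{s:groups}) and on a construction of commuting reflections (Sect.~\ref{s:refl}). In the last section we complete the proofs of optimality. As an application, we show that $113$ is the largest prime which divides the transcendental lattice of a singular K3 surface over $\Q$. All number fields are subfields of $\C$.

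\section{Singular K3 surfaces}
\label{s:K3}

This section collects the facts that we need about lattices and the Galois action. We refer to \cite{Huybrechts} for K3 surfaces, to \cite{Nikulin} for discriminant forms and to \cite{Cox} for binary forms.

\begin{tabular}{lll}
\textbf{Notation:} & $N$, $T$ & N\'eron-Severi and transcendental lattice of $X$\\
& $D$ & discriminant group $N^\vee/N\cong T^\vee/T$\\
& $d=-\det T$ & discriminant of $X$\\
& $m$ & degree of primitivity: the largest integer with $T(1/m)$ even\\
& $d'=d/m^2$ & discriminant of $T(1/m)$\\
& $\OO$, $\OO'$ & orders of discriminant $d$, $d'$ in $K=\Q(\sqrt d)$\\
& $H(d)$ & ring class field of $\OO$, of degree $h(d)$ over $K$\\
& $\mu=\OO'^*$ & group of Hodge isometries of $T$.
\end{tabular}

Here $\Lambda(a)$ is the lattice $\Lambda$ with its form multiplied by $a$. We write $U$ for the hyperbolic plane and take $A_2,E_6,E_8$ to be positive definite. A \emph{root} is a vector of square $-2$. The index $p$ denotes $p$-adic completion, a hat denotes profinite completion, and $\A_f=\hat\Z\otimes\Q$.

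The lattice $T$ is an invertible $\OO'$-module with dual $T^\vee=\frac1{\sqrt d}T$. Over $\Q$, $\Q_p$ or $\A_f$, its isometries of determinant $1$ are the multiplications by elements of norm one. By Hilbert's Theorem 90, these have the form $s/\bar s$.

\begin{Lemma}\label{Lem:local}
Let $p$ be a prime.
\begin{enumerate}
\item[(a)] $T_p$ admits a reflection. If $p\nmid m$, it admits one which acts trivially on $D_p$.
\item[(b)] If $p\mid m$, then $D/pD=T^\vee/pT^\vee$. If $p\nmid 2m$, then $D_p$ is cyclic.
\item[(c)] For $s\in K_p^*$, the element $s/\bar s$ preserves $T_p$ and acts trivially on $D_p$ if and only if $s\in\Q_p^*\OO_p^*$.
\end{enumerate}
\end{Lemma}

\emph{Proof:} A primitive form represents a $p$-adic unit, so $T_p$ contains a vector with square in $2m\Z_p^*$. The reflection in this vector proves (a). If $p\nmid 2m$, the vector splits off a unimodular summand. If $p\mid m$, then $T\subset pT^\vee$. This gives (b).

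The condition in (c) says that $s/\bar s-1\in\sqrt d\,\OO'_p$. After scaling, $s=x+y(d'+\sqrt{d'})/2$ with coprime $x,y\in\Z_p$. Then
\[
s/\bar s-1=\sqrt{d'}\,ys/(s\bar s),
\]
so the condition becomes $ms\bar s\mid y$. If $p\mid y$, then $s\bar s\equiv x^2$ is a unit. Hence the condition holds exactly when $s\bar s$ is a unit and $m\mid y$, that is, when $s\in\OO_p^*$. \qed

Our examples will be specified through their N\'eron-Severi lattices.

\begin{Lemma}\label{Lem:exist}
Let $N$ be an even lattice of signature $(1,19)$.
\begin{enumerate}
\item[(a)] Let $T$ be an oriented positive definite even lattice of rank two, and let an isomorphism between the discriminant forms of $N$ and $T(-1)$ be given. Then the singular K3 surface with transcendental lattice $T$ has N\'eron-Severi lattice $N$, glued to $T$ by this isomorphism.
\item[(b)] Suppose that $N^\vee/N\cong(\Z/m)^2\oplus\Z/e$ with $me$ odd and squarefree. For each $p\mid m$, suppose that the $p$-part is a hyperbolic plane if and only if $\leg{-e}{p}=1$. Then a lattice $T$ as in (a) exists. It has discriminant $-em^2$ and degree of primitivity $m$.
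\end{enumerate}
\end{Lemma}

\emph{Proof:} Gluing $N$ to $T$ gives the K3 lattice, so (a) follows from the surjectivity of the period map and \cite[Thm.~4]{SI}. Part (b) is a case of \cite[Thm.~1.10.1]{Nikulin}. The signature condition there holds since $19-1\equiv2\bmod 8$, and our hypothesis is the determinant condition at the primes where the group has length two. \qed

We now regard $X$ as a surface over $\Qb$. Each $\sigma\in\Gal(\Qb/\Q)$ induces an isometry
\[
\sigma_*:H^2(X,\hat\Z(1))\longrightarrow H^2(X^\sigma,\hat\Z(1))
\]
which respects N\'eron-Severi lattices and ample classes. We write $[s,K]$ for the Artin symbol of a finite id\`ele $s$ of $K$. Its normalisation will play no role.

\begin{Theorem}[Rizov {\cite[\S3.4]{Rizov}}]\label{Thm:CM}
Let $\sigma\in\Gal(\Qb/K)$ restrict to $[s,K]$ on $K^{\ab}$. Then there is a Hodge isometry $\eta:T\otimes\Q\to T_{X^\sigma}\otimes\Q$ such that $\sigma_*=\eta\circ(s/\bar s)$ on $T\otimes\A_f$.
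\end{Theorem}

Let $\mathcal G$ be the automorphism group of $X$ as a scheme over $\Q$. An element $\gamma\in\mathcal G$ consists of some $\sigma=\sigma_\gamma\in\Gal(\Qb/\Q)$ and a $\Qb$-isomorphism $f:X^\sigma\to X$. It acts on cohomology by $f_*\sigma_*$. This gives isometries $\gamma_N$ of $N$ and $\gamma_T$ of $\hat T$ which agree on $D$. When we say that an isometry of $\hat T$ has determinant $1$ or $-1$, we mean the same sign at all primes.

\begin{Lemma}\label{Lem:Galois}
\begin{enumerate}
\item[(a)] The determinant of $\gamma_T$ is $1$ if $\sigma_\gamma$ fixes $K$, and $-1$ otherwise.
\item[(b)] If $\sigma_\gamma$ fixes $K$ and $\gamma$ acts trivially on $D$, then $\sigma_\gamma$ fixes $H(d)$.
\item[(c)] Let $g\in O(N)$ preserve the ample cone, and let $u\in O(\hat T)$ have determinant $1$ or $-1$. If $g$ and $u$ agree on $D$, then $(g,u)=(\gamma_N,\gamma_T)$ for some $\gamma\in\mathcal G$.
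\item[(d)] Every $\sigma\in\Gal(\Qb/H(d))$ equals $\sigma_\gamma$ for some $\gamma$ with $\gamma_N=1$.
\end{enumerate}
\end{Lemma}

\emph{Proof:} Consider factorisations $\sigma_*=\eta\circ u$ on $T\otimes\A_f$, where $\eta$ is a rational Hodge isometry and $u\in O(T\otimes\A_f)$. By Thm.~\ref{Thm:CM}, every $\sigma$ fixing $K$ has such a factorisation with $\det u=1$, and every $u$ of determinant $1$ occurs.

For complex conjugation $\iota$, the map $\iota_*$ is induced up to sign by the antiholomorphic bijection $X(\C)\to X^\iota(\C)$. It is therefore a rational isometry which reverses the orientation of $T$. So it has a factorisation in which $u$ is a rational reflection. Now apply Thm.~\ref{Thm:CM} to $X^\iota$. We find that every $\sigma$ not fixing $K$ has a factorisation with $\det u=-1$, and that every such $u$ occurs.

If $\gamma$ is given by $\sigma$ and $f$, then $\gamma_T=(f_*\eta)u$. Here $f_*\eta$ is a Hodge isometry of $T\otimes\Q$, so it equals $a/\bar a$ for some $a\in K^*$. This proves (a). For $\sigma$ restricting to $[s,K]$, it shows that
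\begin{equation}\label{eq:gamma}
\gamma_T=as/\overline{as}.
\end{equation}
If $\gamma$ is trivial on $D$, then $s\in K^*\A_f^*\hat\OO^*=K^*\hat\OO^*$ by Lem.~\ref{Lem:local}(c). This is the subgroup which defines $H(d)$, so (b) follows.

For (c), choose $\sigma$ and $\eta$ with $\sigma_*=\eta\circ u$. Let $\varphi:H^2(X^\sigma,\Q(1))\to H^2(X,\Q(1))$ be $g\sigma_*^{-1}$ on the N\'eron-Severi lattice and $\eta^{-1}$ on the transcendental lattice. Over $\A_f$ we have $\varphi=(g\oplus u)\sigma_*^{-1}$. As $g$ and $u$ agree on $D$, the Hodge isometry $\varphi$ is integral. It also preserves ample classes. By the Torelli theorem, $\varphi=f_*$ for an isomorphism $f:X^\sigma\to X$. This is defined over $\Qb$, since the scheme of isomorphisms has dimension zero. The pair $(\sigma,f)$ is the required $\gamma$.

For (d), we can take $s\in\hat\OO^*$. By Lem.~\ref{Lem:local}(c), the same construction applies to $\sigma$ with $g=1$ and $u=s/\bar s$. \qed

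Part (b) contains \cite[Thm.~2]{S10}, and (d) reflects the model over $H(d)$ found in \cite{HS}.

\section{Models over subfields of $H(d)$}
\label{s:model}

In this section we obtain models from finite groups of isometries. The method, descent through the Torelli theorem and complex multiplication, is that of Taelman \cite[Thm.~4.1]{Taelman} and Valloni \cite{Valloni}. We give the proof because we also need fields which do not contain $K$.

\begin{Definition}
A finite group $G\subset O(N)$ is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] The invariant lattice $N^G$ contains a vector of positive square, and no root is orthogonal to $N^G$.
\item[(A2)] If $g\in G$ and $\zeta\in\mu$ agree on $D$, then $g=1$ and $\zeta=1$.
\end{enumerate}
We denote by $\tilde G\subset G\times\{\pm1\}$ the group of pairs $(g,\epsilon)$ such that $g$ agrees on $D$ with an isometry of $\hat T$ of determinant $\epsilon$.
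\end{Definition}

\begin{Proposition}\label{Prop:model}
If $G$ is admissible, then $X$ has a model over a subfield $L$ of $H(d)$ with $\Gal(H(d)/L)\cong\tilde G$. In particular, $[L:\Q]=2h(d)/|\tilde G|$. The field $L$ contains $K$ if and only if $\tilde G\subset G\times\{1\}$.
\end{Proposition}

\emph{Proof:} By (A1), $G$ fixes a vector of the positive cone which is orthogonal to no root. The Weyl group acts trivially on $D$. After conjugating by one of its elements, we may assume that this vector is ample. Then $G$ preserves the ample cone.

Let $\Gamma=\{\gamma\in\mathcal G;\ \gamma_N\in G\}$. If $\gamma\in\Gamma$ has $\sigma_\gamma=1$, then $\gamma_T\in\mu$. By (A2), $\gamma$ acts trivially on cohomology, so $\gamma=1$. Thus $\Gamma$ embeds into $\Gal(\Qb/\Q)$.

Choose a model $X_1$ of $X$ over a finite Galois extension $L_1/\Q$, with trivial Galois action on $N$. It exhibits $\Gal(\Qb/L_1)$ as a subgroup of $\Gamma$. Hence $\Gamma\cong\Gal(\Qb/L)$ for some $L\subset L_1$, and $\Gal(L_1/L)$ acts semilinearly on $X_1$. Being projective, $X_1$ descends to $L$.

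The homomorphism $\Gamma\to\tilde G$, $\gamma\mapsto(\gamma_N,\det\gamma_T)$, is surjective by Lem.~\ref{Lem:Galois}(c). By parts (a), (b) and (d) of that lemma, its kernel is $\Gal(\Qb/H(d))$. The last claim follows from part (a). \qed

\begin{Corollary}\label{Cor:model}
Let $d$ be odd, $m>1$ and $G$ admissible. Assume that each $g\in G$ has the same determinant $\pm1$ on $D/pD$ for all $p\mid m$. Then $X$ has a model over a field $L$ of degree $2h(d)/|G|$. If all these determinants are $1$, then $K\subset L$.
\end{Corollary}

\emph{Proof:} Every isometry of $D_p$ lifts to $T_p$ by \cite[Thm.~1.9.5]{Nikulin}. By Lem.~\ref{Lem:local}, the determinant of the lift can be chosen freely if $p\nmid m$, and it is read off from $D/pD$ if $p\mid m$. Hence $\tilde G\cong G$. \qed

\section{Optimal bounds for the degree}
\label{s:main}

We now state the main results. The first concerns the degree $[LK:K]$, which divides $[L:\Q]$. Put
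\[
M=\prod_{\ell\text{ prime}}\ell^{\lfloor 19/(\ell-1)\rfloor}=2^{19}\cdot3^9\cdot5^4\cdot7^3\cdot11\cdot13\cdot17\cdot19 .
\]

\begin{Theorem}\label{Thm:main}
Let $X$ be a singular K3 surface of discriminant $d$ with a model over a number field $L$. Then:
\begin{enumerate}
\item[(i)] $h(d)\le 2^6\,3^9\,[LK:K]$.
\item[(ii)] $h(d)$ divides $M\,[LK:K]$.
\item[(iii)] If $T$ is primitive, then $h(d)$ divides $2^{19}\,[LK:K]$.
\end{enumerate}
None of the three constants can be replaced by a smaller one.
\end{Theorem}

Counting reduced forms shows that the number of singular K3 surfaces with $|d|\le x$ has order of magnitude $x^{3/2}$, both for $m=1$ and for $m>1$. We say that a statement holds for \emph{almost all} surfaces if it has $o(x^{3/2})$ exceptions with $|d|\le x$. It holds for a \emph{positive proportion} if there are $\gg x^{3/2}$ instances.

\begin{Theorem}\label{Thm:generic}
Almost all singular K3 surfaces with primitive transcendental lattice satisfy
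\[
\delta(X)=\frac{h(d)}{2^{19}}.
\]
Almost all those with imprimitive transcendental lattice satisfy
\[
\frac{h(d)}{2^6\,3^9}\le\delta(X)\le\frac{h(d)}{2^{18}},
\]
and each of these two bounds is attained by a positive proportion of them.
\end{Theorem}

The lower bounds reduce to the following statement, which is proved in Sect.~\ref{s:groups}.

\begin{Proposition}\label{Prop:ab}
Let $G_1\subset O(N)$ be a finite group which fixes an ample class. If $3\mid m$, assume that $G_1$ acts on $D/3D$ with determinant $1$. Then $|G_1^{\ab}|$ divides $M$ and is at most $2^6\,3^9$.
\end{Proposition}

\emph{Proof of Thm.~\ref{Thm:main} (i)--(iii):} Let $G_1$ be the image of $\Gal(\Qb/LK)$ in $O(N)$. It satisfies the assumptions of Prop.~\ref{Prop:ab} by Lem.~\ref{Lem:Galois}(a) and Lem.~\ref{Lem:local}(b). By Lem.~\ref{Lem:Galois}(b), the abelian group $\Gal(H(d)/H(d)\cap LK)$ is a quotient of $G_1$. Hence
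\begin{equation}\label{eq:div}
h(d)\ \text{ divides }\ |G_1^{\ab}|\cdot[LK:K].
\end{equation}
This gives (i) and (ii). By the main theorem of \cite{S07}, the conjugates of $X$ over $K$ correspond to the classes in the genus of $T$. So the number of these classes divides $[LK:K]$. For primitive $T$, it differs from $h(d)$ by a power of $2$. Thus (iii) follows from (ii). \qed

The next construction shows that (i) is sharp, even with $[L:\Q]$ in place of $[LK:K]$. For positive integers with $n_1n_2\equiv1\bmod4$, let $B(n_1,n_2)$ be the lattice generated by orthogonal vectors $v_1,v_2$ with
\[
v_1^2=2n_1,\qquad v_2^2=-2n_2,
\]
together with $\frac12(v_1+v_2)$. It is even of determinant $-n_1n_2$. Its discriminant group is $\Z/n_1\oplus\Z/n_2$, generated by $v_1/n_1$ and $v_2/n_2$. The reflection in $v_2$ preserves the lattice.

\begin{Proposition}\label{Prop:sharp}
Let $m=5\cdot7\cdot11\cdot13\cdot17\cdot19\cdot23\cdot29\cdot31$. Let $n=n_1n_2\equiv1\bmod 12m$ be squarefree with $n_1,n_2>1$. These data determine a genus of lattices $T$ of discriminant $d=-3nm^2$ whose surfaces satisfy $\delta(X)=h(d)/(2^6\,3^9)$.
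\end{Proposition}

\emph{Proof:} Let $w\in A_2^\vee$ have square $2/3$. For twin primes $p,q\geq5$, let $W_{p,q}$ be the lattice generated by $A_2(-p)\oplus A_2(-q)$ and $(w,w)$. Since $3\mid p+q$, it is even with discriminant group $(\Z/pq)^2$. Put
\[
N=B(n_1,n_2)\oplus W_{5,7}\oplus W_{11,13}\oplus W_{17,19}\oplus W_{29,31}\oplus A_2(-23).
\]
This lattice has signature $(1,19)$ and discriminant group $(\Z/m)^2\oplus\Z/3n$. For $p\mid m$, the $p$-part is a scaled copy of $A_2/pA_2$. It is hyperbolic exactly when $\leg{-3}{p}=\leg{-3n}{p}$ equals $1$. By Lem.~\ref{Lem:exist}, $N$ is the N\'eron-Severi lattice of all surfaces in a genus of discriminant $-3nm^2$.

Let $G$ be generated by the following isometries:
\begin{itemize}
\item the rotations of order $3$ in each of the nine copies of $A_2$;
\item the reflection in $v_2$, and the sign changes of each of the last five summands of $N$;
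\item one involution which is trivial on $B(n_1,n_2)$ and acts as a Weyl reflection on all nine copies of $A_2$.
\end{itemize}
They preserve $N$, because the Weyl group of $A_2$ is trivial on $A_2^\vee/A_2$. We have $|G|=3^9\cdot2^6\cdot2$.

The group fixes $v_1$. There are no roots in $v_1^\perp$, since $n_2>1$ and the non-zero vectors of $A_2^\vee(-p)$ have square at most $-2p/3<-2$. The action of $G$ on $D$ is faithful, and it is trivial on $\Z/n_1$. As $\mu=\{\pm1\}$, the group is admissible. Each of its elements has the same determinant on all nine copies of $A_2$. Hence Cor.~\ref{Cor:model} gives a model over a field of degree $h(d)/(2^6\,3^9)$. This degree is minimal by Thm.~\ref{Thm:main}(i). \qed

The statements of Thm.~\ref{Thm:generic} about almost all surfaces are proved in Sect.~\ref{s:refl}. They show that the constant $2^{19}$ is optimal. The positive proportions are treated in Sect.~\ref{ss:prop}, and the optimality of $M$ in Sect.~\ref{ss:cyc}.

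\section{Abelian quotients of groups of isometries}
\label{s:groups}

For a finite group $G$, let $a(G)$ be the largest order of an abelian quotient of a subgroup of $G$. This number does not increase on passing to subgroups. Moreover $a(G\times H)\le a(G)a(H)$, since a subgroup of $G\times H$ is an extension of a subgroup of $G$ by a subgroup of $H$. We start with a linear analogue of a theorem of Kov\'acs and Praeger on permutation groups \cite{KP}.

\begin{Lemma}\label{Lem:ell}
Let $G$ be an $\ell$-group with a faithful complex representation $V$ of dimension $w$ whose character is rational. Then $a(G)\le\ell^{\lfloor w/(\ell-1)\rfloor}$.
\end{Lemma}

\emph{Proof:} We use induction on $w$. The assumption passes to subgroups, so it suffices to bound $|G^{\ab}|$ for $G\neq1$. If $V$ is a sum of two non-zero representations with rational characters, we are done by induction. Otherwise $V$ is the sum of the Galois conjugates of one faithful irreducible representation. In particular, the centre of $G$ is cyclic.

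Suppose first that $G$ has no normal subgroup isomorphic to $(\Z/\ell)^2$. By \cite[Thm.~5.4.10]{Gorenstein}, $G$ is cyclic, or it is a dihedral, semidihedral or generalised quaternion $2$-group. If $G$ is cyclic of order $\ell^j$, then $w=\ell^{j-1}(\ell-1)\geq j(\ell-1)$. In the other cases, $|G^{\ab}|=4$ and $w\geq2$. So the bound holds.

Now let $E\cong(\Z/\ell)^2$ be normal. It meets the centre in a group $Z$ of order $\ell$, and $V^Z=0$. The centraliser $G_0$ of $E$ has index $\ell$. An element $g\notin G_0$ cyclically permutes the subgroups $E_1,\dots,E_\ell\neq Z$ of order $\ell$ in $E$. We have $V=\bigoplus V^{E_i}$, and each summand is a representation of $G_0$ with rational character. As $V^Z=0$, the summands have dimension $t(\ell-1)$ for some integer $t\geq1$. Thus $w/(\ell-1)=\ell t$.

The centraliser of $g$ in $G_0$ acts faithfully on $V^{E_1}$, because $g$ permutes the summands transitively. By Schur's bound for $\ell$-groups with rational character \cite[Thm.~2]{Serre}, its order is at most
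\[
\ell^{\,t+\lfloor t/\ell\rfloor+\lfloor t/\ell^2\rfloor+\cdots}\le\ell^{2t-1}.
\]
The conjugacy class of $g$ lies in one coset of the commutator subgroup. Therefore $|G^{\ab}|\le|C_G(g)|\le\ell^{2t}\le\ell^{\ell t}$. \qed

For a nilpotent group, write $G=G_3\times G_{3'}$ with $G_3$ the Sylow $3$-subgroup.

\begin{Lemma}\label{Lem:nil}
Let $V$ be a $\Q$-vector space of dimension $w$ and $G\subset GL(V)$ a finite nilpotent group. Assume that $V$ is isotypic as a $\Q[G_{3'}]$-module. Then $a(G)\le2^w$, unless $G_{3'}\subset\{\pm1\}$, $G_3\neq1$ and $w\in\{2,4\}$. In these exceptional cases, $a(G)\le6$ for $w=2$ and $a(G)\le18$ for $w=4$.
\end{Lemma}

\emph{Proof:} An irreducible character of $G$ is a product of irreducible characters $\chi_\ell$ of the Sylow subgroups $G_\ell$. The factors can be Galois conjugated independently, and this does not change the multiplicity in $V\otimes\C$. For $\ell\neq3$, only one Galois orbit of characters $\chi_\ell$ occurs. Hence $V\otimes\C=\bigotimes_\ell V_\ell$, where $V_\ell$ is a faithful representation of $G_\ell$ with rational character. Put $w_\ell=\dim V_\ell$. By Lem.~\ref{Lem:ell},
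\[
a(G)\le\prod_\ell f_\ell,\qquad f_\ell=\ell^{\lfloor w_\ell/(\ell-1)\rfloor}.
\]
We have $f_\ell\le2^{w_\ell-1}$, except when $\ell=2$, or when $\ell=3$ and $w_3\in\{2,4\}$. In those cases, $f_\ell\le2^{w_\ell}$. Since $w=\prod w_\ell$, we also have $\sum(w_\ell-1)\le w-1$, with strict inequality if two of the $w_\ell$ exceed $1$.

It follows that $a(G)\le2^w$ unless $w=w_3\in\{2,4\}$. In that situation $G_{3'}\subset\{\pm1\}$ and $a(G)\le2\cdot3^{w/2}$. If moreover $G_3=1$, then $a(G)\le 2$. \qed

\emph{Proof of Prop.~\ref{Prop:ab}:} The group $G_1$ acts faithfully on the orthogonal complement of the ample class, which has rank $19$. Applying Lem.~\ref{Lem:ell} to its Sylow subgroups, we see that $|G_1^{\ab}|$ divides $M$.

Let $P\subset G_1$ be minimal among the subgroups which map onto $G_1^{\ab}$. The kernel of $P\to G_1^{\ab}$ lies in every maximal subgroup of $P$. So all maximal subgroups are normal, and $P$ is nilpotent. Put $G=P\times\{\pm1\}\subset O(N)$. Then $2|G_1^{\ab}|\le a(G)$.

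Decompose $N\otimes\Q$ into isotypic components $V$ for $G_{3'}$. They are mutually orthogonal and stable under $G$. Suppose that $i$ components of dimension $2$ and $j$ components of dimension $4$ are exceptional in the sense of Lem.~\ref{Lem:nil}. Then
\begin{equation}\label{eq:ij}
a(G)\le2^{20}\,(3/2)^i\,(9/8)^j,\qquad 2i+4j\le20.
\end{equation}
We claim that $i\le1$. Since $|G_{3'}|$ is prime to $3$, the lattice $N_3$ is the orthogonal sum of the lattices $(N\cap V)_3$. If $V$ is an exceptional plane, then $N\cap V$ has an isometry of order $3$. It is thus a scaled copy of $A_2$, and its determinant is divisible by $3$. So $V$ contributes a non-zero summand to $D/3D$, on which $G_{3'}$ acts by the sign character belonging to $V$.

If there were two exceptional planes, then $3\mid m$ by Lem.~\ref{Lem:local}(b), and $D/3D$ would be the sum of two lines with different sign characters. This is impossible, because $G$ acts on $D/3D$ with determinant $1$. The claim follows.

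For $i\le1$, the bound in (\ref{eq:ij}) is largest at $(i,j)=(1,4)$, where it equals $2^7\,3^9$. \qed

\section{Commuting reflections}
\label{s:refl}

We shall show that for almost all $X$, the space $N\otimes\Q$ has an orthogonal basis whose twenty reflections preserve $N$. This amounts to distributing the prime factors of $d$ over the basis vectors, subject to one quadratic residue condition per prime. We solve the distribution problem first.

Fix a finite set of primes $S$ containing $2$ and $3$, and put $\Sigma=\prod_{\ell\in S}\Z_\ell^*/\Z_\ell^{*2}$. Fix $u_1,\dots,u_{20}\in\Sigma$ and non-zero integers $c_1,\dots,c_{20}$ with all prime factors in $S$. We consider squarefree $n>0$, prime to $S$, whose class in $\Sigma$ is $u_1\cdots u_{20}$. Let $k$ be the number of prime factors of $n$.

Call a factorisation $n=a_1\cdots a_{20}$ \emph{good} if each $a_i$ exceeds $1$ and has class $u_i$. The \emph{sign vector} $(\varepsilon_p)_{p\mid n}$ of a factorisation is given by
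\[
\varepsilon_p=\leg{c_ia_i/p}{p}\quad\text{for }p\mid a_i.
\]

\begin{Proposition}\label{Prop:signs}
As $n\to\infty$ outside a set of density zero, the good factorisations of $n$ have at least $(1-o(1))\,2^{k-1}$ different sign vectors.
\end{Proposition}

The proof is a second moment computation. It uses Heath-Brown's idea of linked variables \cite{HB}, in the following form.

\begin{Theorem}[Kane {\cite[Prop.~9]{Kane}}]\label{Thm:Kane}
Fix a positive integer $Q$ divisible by $4$ and a real number $0<c<1$. Let $x$ be large and $\frac12\log\log x<k<2\log\log x$. Let $\chi_1,\dots,\chi_k$ be real Dirichlet characters of modulus dividing $Q$. Let $(b_{ij})$ and $(e_{ij})$ be symmetric $k\times k$ matrices over $\Z/2$ with zero diagonal. If $(e_{ij})$ has $t>0$ non-zero rows, then
\[
\frac1{k!}\sum\ \prod_i\chi_i(p_i)\prod_{i<j}(-1)^{b_{ij}(p_i-1)(p_j-1)/4}\leg{p_i}{p_j}^{e_{ij}}=O_{c,Q}(x\,c^t).
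\]
The sum runs over the $k$-tuples of distinct primes $p_i\nmid Q$ with product at most $x$.
\end{Theorem}

\emph{Proof of Prop.~\ref{Prop:signs}:} Write $n=p_1\cdots p_k$. Factorisations correspond to maps $\pi:\{1,\dots,k\}\to\{1,\dots,20\}$. Let $\mathcal P$ be the set of those for which each $a_i$ has class $u_i$, with $a_i=1$ allowed.

Almost all $n$ have at least $19$ prime factors in each class of $\Sigma$. Reserve $19$ from each class and distribute the other primes arbitrarily. The classes of $a_1,\dots,a_{19}$ can then be corrected by one reserved prime each, and the remaining ones go into $a_{20}$. Thus $|\mathcal P|\gg20^k$. At most $20\cdot19^k=o(|\mathcal P|)$ members of $\mathcal P$ fail to be good.

For $J\subset\{1,\dots,k\}$, put
\[
F(J)=\sum_{\pi\in\mathcal P}\prod_{j\in J}\varepsilon_{p_j}(\pi),\qquad R(n)=400^{-k}\sum_{0<|J|<k}F(J)^2 .
\]
The number of pairs in $\mathcal P^2$ with equal sign vectors is
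\[
2^{-k}\sum_JF(J)^2\le2^{-k}\left(2|\mathcal P|^2+400^kR(n)\right).
\]
By the Cauchy-Schwarz inequality, it therefore suffices to show that $R(n)\to0$ outside a set of density zero.

We detect the condition $\pi\in\mathcal P$ by tuples $\psi=(\psi_1,\dots,\psi_{20})$ of characters of $\Sigma$. Then $F(J)$ is an average of sums $\pm F_\psi(J)$, where
\[
F_\psi(J)=\sum_{\text{all }\pi}\ \prod_{j=1}^k\psi_{\pi(j)}(p_j)\prod_{j\in J}\varepsilon_{p_j}(\pi).
\]
So $F(J)^2$ is at most the average of the $F_\psi(J)^2$. Fix $\psi$, and fix $k$ in the range of Thm.~\ref{Thm:Kane}. Expand $\sum_{0<|J|<k}F_\psi(J)^2$ as a sum over triples $(J,\pi,\pi')$. Give the index $j$ the \emph{label} $(\pi(j),\pi'(j))\in(\Z/20)^2$.

By quadratic reciprocity, each triple contributes a function of $p_1,\dots,p_k$ as in Thm.~\ref{Thm:Kane}, with $Q=8\prod_{\ell\in S}\ell$. Here $e_{ij}=1$ if and only if exactly one of $i,j$ lies in $J$ and their labels agree in exactly one coordinate. Call $j$ \emph{linked} if $e_{ij}=1$ for some $i$. Let $I_1$ and $I_2$ be the sets of labels of the unlinked indices inside and outside $J$, respectively. We claim that
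\begin{equation}\label{eq:399}
|I_1|+|I_2|\le399.
\end{equation}
This is clear if both sets are empty. If just one is empty, replace it by the label of any one index on the corresponding side of $J$. Now both are non-empty, and $I_1+y$ is disjoint from $I_2$ whenever $y$ has exactly one non-zero coordinate. If (\ref{eq:399}) failed, all these translates would equal the complement of $I_2$. Then $I_1$ would be invariant under the differences of the vectors $y$. These generate $(\Z/20)^2$, so $I_2$ would be empty. This contradiction proves the claim.

A triple is determined by the label and the side of each index. By (\ref{eq:399}), the number of triples with fewer than $\theta k$ linked indices is at most
\[
2^{800}\cdot399^k\sum_{i<\theta k}\binom ki800^i .
\]
This is $O(399.5^k)$ for a small fixed $\theta>0$. Each of these triples contributes at most $x$ to the sum over $n\le x$. There are at most $800^k$ other triples. By Thm.~\ref{Thm:Kane} with $c=4^{-1/\theta}$, each contributes $O(4^{-k}x)$. Hence the sum of $R(n)$ over the $n\le x$ with $k$ prime factors is $O\big(x\,(399.5/400)^k\big)$.

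Summing over the range of $k$ gives $o(x)$. By the Hardy-Ramanujan theorem, only $o(x)$ integers $n\le x$ have $k$ outside this range. So $R(n)\to0$ outside a set of density zero. \qed

\emph{Proof of Thm.~\ref{Thm:generic} for almost all surfaces:} The lower bounds are part of Thm.~\ref{Thm:main}. We prove the upper bounds in four steps.

\emph{Step 1: fixing the small primes.} There are $\nu(d)=\sum_m h(d/m^2)$ surfaces of discriminant $d$. Barban's moment estimates \cite{Barban} give $\sum_{|d|\le x}h(d)^2\ll x^2$. By Minkowski's inequality, the same holds for $\nu(d)$. Hence a set of discriminants of upper density at most $\kappa$ accounts for $O(\sqrt\kappa\,x^{3/2})$ surfaces.

Write $d=-d_Sn$, where $d_S$ is composed of primes in $S$ and $n$ is prime to $S$. Given $\kappa>0$, we can choose $S$ such that, outside a set of upper density $\kappa$, the number $n$ is squarefree and $d_S$ is bounded. This leaves finitely many possibilities for the lattices $T_\ell$, $\ell\in S$.

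So it suffices to fix $S$ and these local lattices, and to show that there are $o(x^{3/2})$ exceptions with $n$ squarefree. Note that $m$ and $d_S$ are now fixed, and that all primes dividing $m$ lie in $S$.

\emph{Step 2: lattices from factorisations.} For $\ell\in S$, let $\Lambda_\ell=U_\ell^9\oplus T_\ell(-1)$. Choose an orthogonal basis $w_{\ell,1},\dots,w_{\ell,20}$ of $\Lambda_\ell\otimes\Q$ as follows. The first $18$ vectors are pairs of square $2$ and $-2$ in the copies of $U$. The last two are eigenvectors of a reflection of $T_\ell$. All twenty reflections preserve $\Lambda_\ell$. Put
\[
c_i=\pm\prod_{\ell\in S}\ell^{\operatorname{ord}_\ell(w_{\ell,i}^2)},\qquad u_i=(w_{\ell,i}^2/c_i)_{\ell\in S}\in\Sigma,
\]
with the plus sign for $i=1$ only. Since $\det\Lambda_\ell=d$ up to squares, $\prod c_i$ equals $-d_S$ up to a square, and $n$ has class $\prod u_i$.

Take a good factorisation $n=a_1\cdots a_{20}$. Let $V$ be the rational quadratic space with orthogonal basis $v_1,\dots,v_{20}$ and $v_i^2=c_ia_i$. For $\ell\in S$, identify $V\otimes\Q_\ell$ isometrically with $\Lambda_\ell\otimes\Q$ so that each $v_i$ is a multiple of $w_{\ell,i}$. Let $N'\subset V$ be the lattice with completions
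\[
N'_\ell=\Lambda_\ell\quad(\ell\in S),\qquad N'_p=\bigoplus_i\Z_pv_i\quad(p\notin S).
\]
It is even of signature $(1,19)$, and it is preserved by the reflections in all the $v_i$.

\emph{Step 3: comparison with $T$.} The discriminant forms of $N'$ and $T(-1)$ are identified at all $p\nmid n$. At $p\mid n$, both are cyclic of order $p$. Such a form is classified by the Legendre symbol of $py^2$ for a generator $y$. These symbols form the sign vector of the factorisation in the case of $N'$. In the case of $T(-1)$, they form a vector $\varepsilon(T)$ which determines the genus of $T$ for given $n$.

Changing one symbol changes the sign of the Gauss sum of the discriminant form. Both $N'$ and $T(-1)$ have signature $-2$ modulo $8$. By Milgram's formula, the sign vectors of both kinds therefore all have the same product. So they lie in one set of $2^{k-1}$ vectors.

By Prop.~\ref{Prop:signs}, for $n$ outside a set of density zero, only $o(2^{k-1})$ genera have a vector $\varepsilon(T)$ which comes from no good factorisation. The primitive forms of discriminant $d'$ fall into at least $2^{k-1}$ genera, all of the same size. So these genera contain $o(h(d'))$ classes. Together with Step 1 and Lem.~\ref{Lem:exist}(a), this shows that apart from $o(x^{3/2})$ surfaces we have $N=N'$ for some good factorisation, with the evident gluing to $T$ at the primes in $S$.

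\emph{Step 4: descent.} Let $G\cong(\Z/2)^{19}$ be generated by the reflections in $v_2,\dots,v_{20}$. Let $y\in N$ be non-zero and orthogonal to $v_1$, and let $y_i\in\Q v_i$ be a non-zero component of $y$. Then $2y_i\in N$. Its square is even and divisible by $a_i\geq5$. Hence $y^2\le y_i^2\le-10/4$, which proves (A1).

For $p\mid n$, the reflection in $v_i$ acts on $D_p$ as $-1$ if $p\mid a_i$, and trivially otherwise. So $G$ is faithful on $D$ and trivial at the primes dividing $a_1$. As $\mu=\{\pm1\}$, this proves (A2).

Let $g\in G$ multiply $v_i$ by the sign $s_i$. For $\ell\in S$, it acts on $D_\ell$ through an isometry of $T_\ell$ of determinant $s_{19}s_{20}$. For $p\notin S$, it acts on $D_p$ as $\pm1$, and this lifts to $T_p$ with either determinant by Lem.~\ref{Lem:local}(a). Thus $(g,s_{19}s_{20})\in\tilde G$, and $|\tilde G|\geq2^{19}$. If $m=1$, the same lemma gives $(1,-1)\in\tilde G$, so $|\tilde G|=2^{20}$. By Prop.~\ref{Prop:model}, $\delta(X)\le h(d)/2^{18}$, and $\delta(X)\le h(d)/2^{19}$ if $m=1$. \qed

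\section{Optimality and applications}

\subsection{Positive proportions}
\label{ss:prop}

We prove the last claim of Thm.~\ref{Thm:generic}. Two known results are needed.
\begin{itemize}
\item The negative fundamental discriminants with $h(d')<\kappa\sqrt{|d'|}$ have upper density tending to $0$ with $\kappa$ \cite[Prop.~1, Thm.~1]{GS}.
\item Let $r(n)$ be the $4$-rank of the narrow class group of a positive fundamental discriminant $n$. Then $2^{r(n)}$ is bounded on average \cite{FK}.
\end{itemize}

Take $m$ as in Prop.~\ref{Prop:sharp}. By these results, there is a constant $r_0$ and a set of squarefree $n\equiv1\bmod12m$ of positive lower density on which $r(n)\le r_0$ and $h(-3n)\gg\sqrt n$. We may also assume that each such $n$ has $k\geq r_0+3$ prime factors.

The lattices $B(n_1,n_2)$ with $n_1n_2=n$ represent all classes of order at most two of discriminant $n$. They therefore lie in $2^{k-1-r(n)}$ genera. After omitting the two trivial factorisations, at least $2^{k-2-r_0}$ different discriminant forms remain. So Prop.~\ref{Prop:sharp} covers at least that many genera of lattices $T$. The discriminant $d'=-3n$ has $2^k$ genera, so we obtain $\gg h(-3n)$ surfaces. Summing over $n$ gives $\gg x^{3/2}$ surfaces with $\delta(X)=h(d)/(2^6\,3^9)$.

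For the other bound, take $m=47$ and a fundamental discriminant $d'\equiv1\bmod47$. These surfaces form a positive proportion, and $h(d)=46\,h(d')$. Let $L$ be a field of definition. The odd part of $h(d)$ divides $[LK:K]$: this follows from Thm.~\ref{Thm:main}(ii) at the prime $23$, and from the genus bound of \cite{S07} at the other odd primes.

Let $P$ be a Sylow $2$-subgroup of the group $G_1$ in (\ref{eq:div}). The group $P\times\{\pm1\}$ acts on the plane $D/47D$ through the elements of norm one in $\OO'/47$. These form a cyclic group of order $46$, so the action is by scalars $\pm1$. The corresponding sign character thus occurs at least twice in $N\otimes\Q$. Removing one copy leaves a faithful representation of dimension $19$. By Lem.~\ref{Lem:ell}, $2|P^{\ab}|\le2^{19}$. Hence $h(d)$ divides $2^{18}[LK:K]$. By Sect.~\ref{s:refl}, almost all of these surfaces have $\delta(X)=h(d)/2^{18}$. This completes the proof of Thm.~\ref{Thm:generic}. \qed

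\subsection{Cyclotomic lattices}
\label{ss:cyc}

It remains to show that $M$ is optimal in Thm.~\ref{Thm:main}. The factors $2^{19}$ and $3^9$ are needed by Thm.~\ref{Thm:generic} and Prop.~\ref{Prop:sharp}. For the primes $5\le\ell\le19$, we twist and glue cyclotomic lattices in the manner of \cite{McMullen}.

Let $\zeta$ be a primitive $\ell$-th root of unity and $p>19$ a prime with $p\equiv\pm1\bmod\ell$. The field $\Q(\zeta)$ has class number one and is ramified at $\ell$ over its real subfield. So the real subfield has narrow class number one, and it contains a totally positive integer $\alpha$ of norm $p$. Let $C(\ell,p)$ be the ideal $(1-\zeta)\subset\Z[\zeta]$ with the form
\[
(x,y)=-\operatorname{Tr}_{\Q(\zeta)/\Q}(\alpha x\bar y)/\ell .
\]
This lattice is even and negative definite of rank $\ell-1$, with dual $\alpha^{-1}\Z[\zeta]$. Multiplication by $\zeta$ and complex conjugation are isometries. The discriminant group has two parts.
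\begin{itemize}
\item The $p$-part is the plane $\Z[\zeta]/\alpha$ over $\F_p$. On it, $\zeta$ has order $\ell$ and determinant $1$, while conjugation has determinant $-1$. In particular, the plane is hyperbolic if and only if $p\equiv1\bmod\ell$.
\item The $\ell$-part is $\Z[\zeta]/(1-\zeta)=\Z/\ell$, on which both isometries are trivial. Choose $\alpha_0\in\Z$ congruent to $\alpha$ modulo $1-\zeta$. Then the generator $1$ has square $\alpha_0/\ell$ modulo $\Z$. Taking norms gives $\leg{\alpha_0}{\ell}\equiv p\bmod\ell$.
\end{itemize}

\begin{Lemma}\label{Lem:roots}
Let $W$ be a negative definite even lattice of rank at most $19$ containing $C=C(\ell,p)$, with $C_p$ primitive in $W_p$. Assume that $\zeta$, extended by the identity on $C^\perp$, preserves $W$. Then every root of $W$ is orthogonal to $C$.
\end{Lemma}

\emph{Proof:} Let $R$ be the sublattice spanned by the roots. Since $p>19$, the classification of root lattices shows that $R_p$ is unimodular. Suppose that $R$ is not orthogonal to $C$. Then $R\otimes\Q$ contains the irreducible representation $C\otimes\Q$ of $\langle\zeta\rangle$. As $p\neq\ell$, the intersection $R_p\cap(C\otimes\Q_p)$ is an orthogonal summand of $R_p$. So it is a unimodular sublattice of finite index in $C_p$. This is impossible, since $p$ divides $\det C$. \qed

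Let $j=\lfloor19/(\ell-1)\rfloor$. Choose distinct primes $p_1,\dots,p_j\equiv1\bmod3\ell$ with product $m$. The $\ell$-part of the discriminant form of $\bigoplus_iC(\ell,p_i)$ is a sum of $j$ squares over $\F_\ell$. It contains a totally isotropic plane for $\ell=5$ and an isotropic line for $\ell=7$. Let $W$ be the corresponding overlattice in these two cases, and $W=C(\ell,p_1)$ otherwise. Put $N=W\oplus U\oplus R(-1)$, with $R$ as in the table:
\[
\begin{array}{c|cccccc}
\ell&5&7&11&13&17&19\\\hline
R&A_2&0&E_8&E_6&A_2&0\\
e&3&7&11&39&51&19
\end{array}
\]
Then $N$ has signature $(1,19)$ and discriminant group $(\Z/m)^2\oplus\Z/e$. As $\leg{-e}{p_i}=1$, Lem.~\ref{Lem:exist} applies.

The group $G=(\Z/\ell)^j$ acts on $W$. It satisfies (A1) by Lem.~\ref{Lem:roots}. It satisfies (A2) because $G$ and $\mu$ have coprime orders and both act faithfully on $D$. Cor.~\ref{Cor:model} gives a model over a field $L\supset K$ with $[L:K]=h(d)/\ell^j$. So the factor $\ell^j$ of $M$ is needed. This completes the proof of Thm.~\ref{Thm:main}. \qed

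\subsection{Example: $d=-3\cdot113^2$}

The paper \cite{S07} ends with a surface over $\Q$, due to Beukers and Montanus, whose degree of primitivity is $30$. We can determine how large a prime factor of this degree can be.

\begin{Theorem}\label{Thm:113}
Let $X$ be a singular K3 surface over $\Q$ and $p$ a prime dividing $m$. Then $p\le113$ and $p\notin\{71,73,89\}$. The singular K3 surface with intersection form
\[
113\begin{pmatrix}2&1\\1&2\end{pmatrix}
\]
on its transcendental lattice has a model over $\Q$.
\end{Theorem}

\emph{Proof:} Let $p>61$ divide $m$. The image $Y$ of $SO(T_p)$ in $GL(D/pD)$ is the group of elements of norm one in $\OO'/p$. It is cyclic, of order $2p$ if $p\mid d'$ and of order $p\pm1$ otherwise. Let $G_1$ be the image of $\Gal(\Qb/K)$ in $O(N)$, and let $k$ be the order of its image in $Y$.

Apply (\ref{eq:gamma}) to the id\`eles $s$ with $s/\bar s\in SO(\hat T)$. The factor $a/\bar a$ then preserves $T$, so it lies in $\mu$. Hence the images of $G_1$ and $\mu$ generate $Y$, and $|Y|=\operatorname{lcm}(k,|\mu|)$.

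The order of $G_1\subset GL_{19}(\Z)$ is prime to $p$, so $|Y|=p\pm1$. Some element of $G_1$ has an eigenvalue of order $k$ modulo $p$, and hence also in characteristic zero. Therefore $\varphi(k)\le19$, which means
\[
k\le22\quad\text{or}\quad k\in\{24,26,27,28,30,32,34,36,38,40,42,48,54,60\}.
\]
As $|\mu|\in\{2,4,6\}$ and $p>61$, we obtain
\[
p\pm1\in\{66,68,76,78,84,96,102,108,114,120\}.
\]
So $p\in\{67,79,83,97,101,103,107,109,113\}$, which proves the first claim.

For the second, consider $C(19,113)\oplus B(3,19)$. The $19$-part of its discriminant form is $(\alpha_0x^2-2y^2)/19$. Both $\alpha_0$ and $2$ are non-residues modulo $19$, so there is an isotropic line. Let $N$ be the corresponding overlattice. Its discriminant group is $(\Z/113)^2\oplus\Z/3$. The plane at $113$ is not hyperbolic, and $\leg{-3}{113}=-1$. By Lem.~\ref{Lem:exist}, $N$ is the N\'eron-Severi lattice of the surface in question.

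Let $G$ be generated by $\zeta$ and complex conjugation on $C(19,113)$, and by the involution which fixes $v_1$ and is $-1$ on $v_1^\perp$. This is a dihedral group of order $76$. It acts on the $19$-part by $\pm1$, so it preserves $N$. By Lem.~\ref{Lem:roots}, a root orthogonal to $v_1$ would be a multiple of the primitive vector $v_2$. Since $v_2^2=-38$, condition (A1) holds.

The group $G$ is faithful on $D_{113}$ and trivial on $D_3$. An element of $\mu$ which is trivial on $D_3$ has order dividing $3$, so (A2) holds as well. Finally $h(-3\cdot113^2)=114/3=38$. Cor.~\ref{Cor:model} gives a model over a field of degree $2\cdot38/76=1$. \qed

\subsection{Concluding remarks}

The constant $2^6\,3^9$ also serves for other K3 surfaces with complex multiplication. Let $X$ have CM by the maximal order of a field $E$, and assume that $\operatorname{Aut}(X)$ acts faithfully on the N\'eron-Severi lattice. Valloni \cite{Valloni} constructs a model over an abelian extension $F/E$. He shows that $F$ lies in every number field containing $E$ over which $X$ has a model with trivial Galois action on that lattice. For every field of definition $L$, we obtain
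\[
[F:E]\le2^6\,3^9\,[LE:E].
\]
Indeed, it suffices to bound $|G_1^{\ab}|$ as before. For Picard number $\rho=20$, this is Prop.~\ref{Prop:ab}. Otherwise $\rho\le18$ is even, and (\ref{eq:ij}) holds with $\rho$ in place of $20$. The number of exceptional planes is at most $\dim D/3D\le22-\rho$. This gives $a(G)\le6^8$, so $|G_1^{\ab}|\le6^8/2<2^6\,3^9$.

In \cite[Sect.~7.3]{S07}, the hope was expressed that the genus bound is always attained for primitive $T$. Thm.~\ref{Thm:generic} measures the discrepancy: if $d$ has $g$ genera, then for almost all such surfaces $\delta(X)$ is exactly $g/2^{19}$ times the number of classes in the genus.

We have not determined $\delta(X)$ for each individual surface, nor its distribution between the two bounds of Thm.~\ref{Thm:generic} in the imprimitive case. In particular, our results do not give the full list of singular K3 surfaces over $\Q$.

\begin{thebibliography}{99}

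\bibitem{Barban} M.~B.~Barban, \emph{The ``large sieve'' method and its applications in the theory of numbers}, Russian Math. Surveys 21 (1966), 49--103.

\bibitem{Cox} D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem{FK} \'E.~Fouvry, J.~Kl\"uners, \emph{On the 4-rank of class groups of quadratic number fields}, Invent. Math. 167 (2007), 455--513.

\bibitem{Gorenstein} D.~Gorenstein, \emph{Finite groups}, Harper \& Row, 1968.

\bibitem{GS} A.~Granville, K.~Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. 13 (2003), 992--1028.

\bibitem{HB} D.~R.~Heath-Brown, \emph{The size of Selmer groups for the congruent number problem, II}, Invent. Math. 118 (1994), 331--370.

\bibitem{HS} K.~Hulek, M.~Sch\"utt, \emph{Arithmetic of singular Enriques surfaces}, Algebra Number Theory 6 (2012), 195--230.

\bibitem{Huybrechts} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

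\bibitem{Kane} D.~M.~Kane, \emph{On the ranks of the 2-Selmer groups of twists of a given elliptic curve}, Algebra Number Theory 7 (2013), 1253--1279.

\bibitem{KP} L.~G.~Kov\'acs, C.~E.~Praeger, \emph{Finite permutation groups with large abelian quotients}, Pacific J. Math. 136 (1989), 283--292.

\bibitem{Laface} R.~Laface, \emph{The field of moduli of singular K3 surfaces}, arXiv:1601.05579.

\bibitem{McMullen} C.~T.~McMullen, \emph{K3 surfaces, entropy and glue}, J. Reine Angew. Math. 658 (2011), 1--25.

\bibitem{Nikulin} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem{Rizov} J.~Rizov, \emph{Complex multiplication for K3 surfaces}, arXiv:math/0508018.

\bibitem{S07} M.~Sch\"utt, \emph{Fields of definition of singular K3 surfaces}, Commun. Number Theory Phys. 1 (2007), 307--321.

\bibitem{S10} M.~Sch\"utt, \emph{K3 surfaces with Picard rank 20}, Algebra Number Theory 4 (2010), 335--356.

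\bibitem{Serre} J.-P.~Serre, \emph{Bounds for the orders of the finite subgroups of $G(k)$}, in: Group representation theory, EPFL Press, 2007, 405--450.

\bibitem{Shimada} I.~Shimada, \emph{Transcendental lattices and supersingular reduction lattices of a singular K3 surface}, Trans. Amer. Math. Soc. 361 (2009), 909--949.

\bibitem{SI} T.~Shioda, H.~Inose, \emph{On singular K3 surfaces}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 119--136.

\bibitem{Taelman} L.~Taelman, \emph{Ordinary K3 surfaces over a finite field}, arXiv:1711.09225.

\bibitem{Valloni} D.~Valloni, \emph{Fields of definition of K3 surfaces with complex multiplication}, arXiv:1907.01336.

\end{thebibliography}

\end{document}
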